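\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rlo}{\underline{r}}
\newcommand{\mulo}{\underline{\mu}}
\newcommand{\rmax}{r_{\max}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{Bundling Against Single-Item Competitors:\\ Sharp Revenue Guarantees and the Limits of Partition Menus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal seller commits to a menu of bundles for an additive buyer with $m$ independent item values. Then $m$ rivals, each holding one item, choose their prices. Babaioff, Cai and Lucier showed that if the value distributions are price sensitive and the total variance is high, the grand bundle earns $1/3$ of the expected truncated social welfare in every equilibrium.

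We prove a guarantee for the grand bundle that does not assume price sensitivity. Under their hypotheses it raises $1/3$ to $1/(1+\ln(9/8))\approx 0.894$, and this constant is optimal over all menus. For any fixed distribution of i.i.d.\ values, it shows that the grand bundle earns a $1-o(1)$ fraction of the optimal revenue. It also needs less variance, and we show that its dependence on price sensitivity cannot be improved by any menu. Finally, we answer their open question on partition menus in the negative: overlapping bundles can earn $\Omega(m)$ times as much as every partition menu.
\end{abstract}

\section{Introduction}

A large bundle is easy to price. The buyer's total value for many independent goods is predictable, so a monopolist can charge slightly less than its mean and collect nearly all of the surplus \cite{Arm99,BB99}. Specialized rivals complicate this plan. The buyer's willingness to pay for the bundle now depends on what the rivals charge, and they may cut their prices once they see the offer.

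Babaioff, Cai and Lucier \cite{BCL24} introduced a model of this situation. A principal seller with $m$ items commits to a menu of bundles. Each item is also offered by one item seller, and the item sellers play a mixed Nash equilibrium of the resulting pricing game. The buyer is additive, with independent values $v_i\sim F_i$. Let $r_i$ be the highest Myerson (monopoly) price of item $i$, and let $\mu$ and $\sigma$ be the mean and standard deviation of the \emph{truncated social welfare} $\sum_i\min(v_i,r_i)$. They proved that the principal never earns more than $\mu$.

Their main theorem says that the grand bundle earns at least $\mu/3$ in every equilibrium, under two conditions. Every $F_i$ must be $(\lambda,C)$-price sensitive for a prescribed $C$, meaning that its revenue curve falls off at rate $\lambda$ at prices below $Cr_i$. In addition, $\sigma\ge 12\,\rmax/(\lambda(1-C))^{3/2}$ must hold, where $\rmax=\max_i r_i$. We ask: \emph{How much of the benchmark can the principal really secure? Which conditions does this require, and do simple menus suffice when they fail?}

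We begin by tightening the benchmark. When an item has several Myerson prices, only the lowest one, $\rlo_i$, matters.

\begin{theorem}\label{thm:intro-ub}
No menu earns more than $\mulo=\sum_i\E[\min(v_i,\rlo_i)]$ in any equilibrium.
\end{theorem}

Our main result approaches this bound. Let $\mu_\eta$ be the expected welfare when each value is truncated at the lowest price that earns a $1-\eta$ fraction of the item's monopoly revenue. It tends to $\mulo$ as $\eta\to0$. Let $\tau(p)$ be the least standard deviation of $\sum_i\min(v_i,q_i)$ over the item prices $\vec q$ that give this sum mean at least $p$.

\begin{theorem}[Informal]\label{thm:intro-main}
In any market, let $z\ge1$ and price the grand bundle at $p\le\mu_\eta-2z\sigma$. If $\tau(p)\ge 15z\,\rmax/\eta$, then in every equilibrium the bundle sells with probability at least $1-e^{-z^2}$.
\end{theorem}

The formal statement is Theorem~\ref{thm:main}. It improves the main theorem of \cite{BCL24} and both applications given there.
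\begin{enumerate}
\item Under exactly the hypotheses of \cite{BCL24}, the grand bundle earns $\gamma\mu$, where
\[\gamma=\frac1{1+\ln(9/8)}=0.8946\ldots,\]
and no class of menus guarantees a larger constant. The weaker condition $\sigma\ge22\,\rmax/(\lambda(1-C))$ already gives $0.56\mu$.
\item For i.i.d.\ values from any fixed distribution, either the grand bundle earns $(1-o(1))\mulo$ in every equilibrium as $m\to\infty$, or every menu has an equilibrium with zero revenue. The earlier ratio was $1/3$, and it required a unique Myerson price.
\item For smooth distributions with strictly concave revenue curves, bundling items of similar scale earns $\mu-O(\rmax^{1/5}\mu^{4/5})$. The earlier guarantee was $\mu/3$ for the grand bundle, and it required $m$ to be polynomially large in $\rmax/\min_i r_i$.
\end{enumerate}

The first item lowers the exponent in the variance condition from $3/2$ to $1$. We show that no menu can do with a smaller exponent. In a family of i.i.d.\ markets where the Myerson price beats much lower prices by a factor $1+\delta$, the grand bundle earns $(1-o(1))\mu$ when $m\gg\delta^{-2}$. When $m\ll\delta^{-2}$, every menu earns only a small fraction of $\mu$ (Theorem~\ref{thm:threshold}).

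For general distributions, \cite{BCL24} asked whether some \emph{partition menu}, which prices disjoint bundles, is always approximately optimal. It is not. We construct markets in which a menu of overlapping pairs earns, in its worst equilibrium, $(m-1)/6$ times what any partition menu earns in its best equilibrium (Theorem~\ref{thm:partition}).

\medskip\noindent\textbf{Proof Techniques.}
We start from a dichotomy due to \cite{BCL24}: either the bundle sells often, or no item seller has much influence on whether it sells, and then all of them price almost as monopolists. That paper bounds the influence additively and splits the two cases at sale probability $1/2$. To move the split close to $1$, we bound the influence \emph{relative} to the small probability that the bundle goes unsold. This follows from the Berry--Esseen theorem after an exponential change of measure, a classical device of Cram\'er.

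To limit arbitrary menus, we observe that each item seller competes against a threshold that is a Lipschitz function of the other items' truncated values. An isoperimetric inequality then shows that a price cut must win that seller a noticeable amount of business, however the menu is designed.

\medskip\noindent\textbf{Organization.}
Section~\ref{sec:model} sets up the model, and Section~\ref{sec:ub} proves the upper bound. Section~\ref{sec:main} states the main theorem, lists its implications and proves it. Sections~\ref{sec:threshold} and~\ref{sec:partition} contain the two negative results. The longer calculations are in the appendices.

\subsection*{Additional Related Work}
\textbf{Monopoly.} For one additive buyer with independent values, the better of separate sales and the grand bundle is a constant approximation to the optimal revenue \cite{BILW14}, following earlier bounds in \cite{HN17}. Both are partition menus, so Theorem~\ref{thm:partition} separates the competitive model from the monopoly model.

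\textbf{Competition.} Bundling against single-product rivals has long been studied as a means of foreclosure and entry deterrence \cite{Whi90,Nal04}. Recent work considers a leader who commits to lotteries over one good and faces one follower \cite{LS25,BGLS26}. Pricing games among single-item sellers with a known buyer valuation are studied in \cite{BNP14}. For the present model, the guarantees of \cite{BCL24} are the best earlier ones that we know of.

\section{Model and Preliminaries}\label{sec:model}

We use the model of \cite{BCL24}. The buyer is additive, with independent values $v_i\ge0$, none almost surely zero. Write $F_i(x)=\Prob[v_i<x]$ and $R_i(x)=x(1-F_i(x))$. As in \cite{BCL24}, we assume that $R_i$ attains its maximum $R_i^*$ and has a highest maximizer $r_i$. Since $R_i$ is upper semicontinuous, it also has a lowest maximizer $\rlo_i>0$. Production is free.

\paragraph{Market Timing}
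\begin{enumerate}
\item The principal commits to a price $p(T)\in[0,\infty]$ for each set $T$ of items, with $p(\emptyset)=0$. An unlisted set costs as much as its cheapest listed superset.
\item The item sellers simultaneously choose prices $q_i\ge0$.
\item The buyer learns $\vec v$, buys one set $T$ from the principal, and buys any items from the item sellers, so as to maximize quasi-linear utility. Ties go first to the lowest payment to the principal, and then to the most purchases from item sellers.
\end{enumerate}
When only the grand bundle is offered, $p$ also denotes its price. A \emph{partition menu} assigns prices $p_B$ to disjoint sets $B$ and sells any union of them at the sum of the prices.

\paragraph{The Pricing Game}
Item prices lie on a grid. Seller $i$ may use the multiples of a small $\eps$, where $1/\eps$ is an integer, and the Myerson prices $\rlo_i$ and $r_i$. Only Theorem~\ref{thm:partition} depends on the size of $\eps$. An \emph{equilibrium} is a mixed Nash equilibrium among the item sellers, each of whom maximizes expected revenue. We write $u_i(q)$ for seller $i$'s revenue at price $q$, given the others' strategies.

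\paragraph{Truncated Values}
Let $\mu_i(q)$ and $\sigma_i^2(q)$ be the mean and variance of $\min(v_i,q)$. Let $V(\vec q)=\sum_i\min(v_i,q_i)$, with mean $\mu(\vec q)$ and standard deviation $\sigma(\vec q)$. Thus $\mu=\mu(\vec r)$, $\sigma=\sigma(\vec r)$ and $\mulo=\sum_i\mu_i(\rlo_i)$. We also put $\rho_i=r_i-\mu_i(r_i)$ and $\rho=\max_i\rho_i\le\rmax$.

\section{A Tighter Upper Bound on the Principal's Revenue}\label{sec:ub}

\subsection{The Buyer's Decision and the Item Sellers' Payoffs}

We first recall the threshold structure identified in \cite[Section 3]{BCL24}, in the form that we need. Put $w_i=\min(v_i,q_i)$ and $w(T)=\sum_{i\in T}w_i$. We write $W_i$ for $w_i$ when values and prices are random; the $W_i$ are independent. A buyer who takes $T$ from the principal obtains utility $\sum_i(v_i-q_i)_++w(T)-p(T)$. So the chosen set maximizes $w(T)-p(T)$. Define
\[
\theta_i(w_{-i})=\max_{T\not\ni i}\{w(T)-p(T)\}-\max_{T\ni i}\{w(T\setminus\{i\})-p(T)\}.
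\]
The chosen set contains $i$ if $w_i>\theta_i$ and omits $i$ if $w_i<\theta_i$. At a positive price, seller $i$ sells exactly when $i\notin T$ and $v_i\ge q_i$. Hence
\begin{equation}\label{eq:payoff}
R_i(q)\,\Prob[\theta_i>q]\ \le\ u_i(q)\ \le\ R_i(q)\,\Prob[\theta_i\ge q].
\end{equation}
In particular $u_i(q)\le u_i(\rlo_i)$ for all $q>\rlo_i$. An equilibrium of the finite game with prices $q_i\le\rlo_i$ is therefore an equilibrium of the full game, so equilibria exist.

The grand bundle at price $p>0$ sells exactly when $\sum_iW_i>p$. For this menu,
\begin{equation}\label{eq:bundle}
u_i(q)=R_i(q)\,\Prob[X_i\le p-q],\qquad\text{where }X_i=\sum_{j\ne i}W_j .
\end{equation}
Under a partition menu, a part $B$ with $p_B>0$ sells exactly when $w(B)>p_B$. The game then splits into one grand-bundle game for each part.

\subsection{Truncating at the Lowest Myerson Price}

An item seller may well price above $\rlo_i$ in equilibrium. We show that this happens only when it brings the principal nothing.

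\begin{proof}[Proof of Theorem~\ref{thm:intro-ub}]
The payment to the principal is $\pi(\vec w)$, the least price of a set maximizing $w(T)-p(T)$. For fixed $w_{-i}$, it takes one value $\pi^{\rm out}$ for $w_i<\theta_i$, one value $\pi^{\rm in}$ for $w_i>\theta_i$, and the smaller of the two at $w_i=\theta_i$. Let $A_i$ be the event that either $\theta_i>\rlo_i$, or $\theta_i=\rlo_i$ and $\pi^{\rm out}<\pi^{\rm in}$. If seller $i$ uses a price $q>\rlo_i$ in equilibrium, then
\[
R_i^*\,\Prob[A_i]\le u_i(\rlo_i)\le u_i(q)\le R_i^*\,\Prob[\theta_i\ge q].
\]
Since $\{\theta_i\ge q\}\subseteq A_i$, the two events agree almost surely. We claim that, almost surely,
\begin{equation}\label{eq:lower}
\pi(\vec W)\le\pi(x,W_{-i})\qquad\text{whenever }\rlo_i\le x<W_i .
\end{equation}
Indeed, if such an $x$ exists then $q_i>\rlo_i$, and there are two cases. If $\theta_i\ge q_i\ge W_i$, the right side is $\pi^{\rm out}\ge\pi(\vec W)$. Otherwise $A_i$ fails, and both sides equal $\pi^{\rm in}$.

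Fix $\xi>0$. Let $W_i'=W_i$ if $W_i\le\rlo_i+\xi$. Otherwise, draw $W'_i$ independently from the law of $W_i$ conditioned on $[\rlo_i,\rlo_i+\xi]$. When this is needed, the interval has positive probability: $q_i$ exceeds $\rlo_i+\xi$ with positive probability, and $\Prob[\rlo_i\le v_i<\rlo_i+\xi]>0$ because $\rlo_i$ maximizes $R_i$.

Replace $W_i$ by $W_i'$ one coordinate at a time. The law of each intermediate vector is absolutely continuous with respect to that of $\vec W$, so \eqref{eq:lower} applies at every step. Almost surely, then,
\[
\pi(\vec W)\le\pi(\vec W')\le\sum_iW_i'\le\sum_i\min(v_i,\rlo_i+\xi).
\]
Take expectations and let $\xi\to0$.
\end{proof}

If truncation at $\rlo_i$ removes all uncertainty, the principal can guarantee nothing. This extends the point-mass example of \cite{BCL24} to all menus, by a maximal-price argument of the kind used in \cite{BNP14}.

\begin{proposition}\label{prop:zero}
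If $F_i(\rlo_i)=0$ for all $i$, then every menu has an equilibrium with zero revenue for the principal.
\end{proposition}
\begin{proof}
Among the allowed price vectors with $q_i\le\rlo_i$ for all $i$ and $\sum_{i\in T}q_i\le p(T)$ for all $T$, take a coordinatewise maximal one. Then $\vec W=\vec q$, the principal is paid nothing, and each item seller earns $q_i$. A lower price earns less. A higher price that is at most $\rlo_i$ violates the constraint of some $T\ni i$, while the sets without $i$ still have $w(T)\le p(T)$, so it earns nothing. Prices above $\rlo_i$ do no better than $\rlo_i$.
\end{proof}

\section{Near-Optimal Revenue via Bundle Pricing}\label{sec:main}

Two things can hurt a principal who offers the grand bundle. An item seller may be able to cut its price a long way at little cost. The item sellers may also choose prices that make the buyer's decision predictable, so that each of them becomes pivotal. We introduce one quantity for each danger.

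\begin{definition}[Near-Optimal Truncation]
For $\eta\in(0,1)$, let $\ell_i(\eta)=\min\{q:R_i(q)\ge(1-\eta)R_i^*\}$ and $\mu_\eta=\mu(\vec\ell(\eta))$.
\end{definition}

By upper semicontinuity, $\ell_i(\eta)\uparrow\rlo_i$ as $\eta\downarrow0$.

\begin{definition}[Robust Standard Deviation]
For $0<p\le\mu$, let
\[
\tau(p)=\min\Big\{\sigma(\vec q):\ \vec q\in\textstyle\prod_i[0,r_i],\ \mu(\vec q)\ge p\Big\}.
\]
\end{definition}

Both quantities depend on the value distributions alone. Lemma~\ref{lem:variance} below gives the convenient bound $\tau(p)^2\ge\sigma^2-2\rho(\mu-p)$.

\begin{theorem}\label{thm:main}
Consider any market. Let $\eta\in(0,1/2]$, $z\ge1$ and $0<p\le\mu$, and suppose that $\tau(p)\ge15z\,\rmax/\eta$. If the principal offers the grand bundle at price $p$, then in every equilibrium
\[
\Prob[\text{the bundle is not sold}]\ \le\ \max\Big\{e^{-z^2},\ \Prob\big[V(\vec\ell(\eta))\le p\big]\Big\}.
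\]
If moreover $p\le\mu_\eta-2z\sigma$, the principal earns at least $(1-e^{-z^2})\,p$ in every equilibrium.
\end{theorem}

\subsection{Implications}\label{sec:implications}

The three corollaries below are proved in Appendix~\ref{app:implications}.

\subsubsection{Price-Sensitive Valuations}

Following \cite{BCL24}, for $\lambda>0$ and $C\in(0,1)$ we call $F_i$ \emph{$(\lambda,C)$-price sensitive} if $R_i^*-R_i(\alpha r_i)\ge\lambda(1-\alpha)r_i$ for all $\alpha\in[0,C]$. Part (b) below has the same hypotheses as \cite[Theorem 4.2]{BCL24}.

\begin{corollary}\label{cor:sharp}
Let $f=\min_iF_i(r_i)>0$, $K=\max_i\rho_i/\min_i\rho_i$ and $C=1-f^4/(8K+1)$. Suppose that every $F_i$ is $(\lambda,C)$-price sensitive. Put $\eta=\lambda(1-C)$ and $z=\eta\sigma/(22\rmax)$, and offer the grand bundle at $p=\mu_\eta-2z\sigma$.
\begin{enumerate}
\item[(a)] If $\sigma\ge22\,\rmax/\eta$, the revenue is at least $(1-e^{-z^2})\gamma\mu\ge0.56\mu$ in every equilibrium.
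\item[(b)] If $\sigma\ge12\,\rmax/\eta^{3/2}$, the revenue is at least $\gamma\mu$ in every equilibrium.
\end{enumerate}
Moreover, for every $\gamma'>\gamma$ there is a market satisfying the hypotheses of (b) in which every menu earns less than $\gamma'\mu$ in every equilibrium.
\end{corollary}

The proof shows that $\eta<1/100$, so the hypothesis of (a) is always weaker than that of (b).

\subsubsection{I.I.D. Valuations}

For identical items we determine the optimal revenue to first order, for every distribution.

\begin{corollary}\label{cor:iid}
Let all $m$ values be drawn from a fixed distribution $F$ with lowest Myerson price $\rlo$.
\begin{enumerate}
\item[(a)] If $F(\rlo)>0$, the grand bundle can be priced to earn $(1-o(1))\,m\,\E[\min(v,\rlo)]$ in every equilibrium as $m\to\infty$. No menu earns more than $m\,\E[\min(v,\rlo)]$ in any equilibrium.
\item[(b)] If $F(\rlo)=0$, every menu has an equilibrium with zero revenue.
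\end{enumerate}
\end{corollary}

\subsubsection{Smooth and Revenue-Concave Valuations}

As in \cite{BCL24}, $F_i$ is \emph{$\delta$-smooth} if it has density at least $\delta/r_i$ on $(0,r_i)$. It is \emph{$\delta$-revenue-concave} if $R_i''\le-\delta/r_i$ on that interval.

\begin{corollary}\label{cor:smooth}
If every $F_i$ is $\delta$-smooth and $\delta$-revenue-concave, then some partition menu earns at least $\mu-O_\delta(\rmax^{1/5}\mu^{4/5})$ in every equilibrium. The implied constant depends only on $\delta$.
\end{corollary}

For fixed $\delta$, the principal thus gets nearly the whole benchmark as soon as $\rmax=o(\mu)$.

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We use two lemmas, proved in Appendix~\ref{app:lemmas}.

\paragraph{Trading Mean for Variance.} The first says that the item sellers cannot lower the variance without lowering the mean, even if they randomize. It builds on the comparison of means and variances in \cite[Appendix C]{BCL24}.

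\begin{lemma}\label{lem:variance}
Each $\sigma_i^2(\cdot)$ is nondecreasing, and the following hold for $0<p\le\mu$.
\begin{enumerate}
\item[(a)] $\tau(p)^2\ge\sigma^2-2\rho(\mu-p)$.
\item[(b)] Let $q_i\in[0,r_i]$ be random prices, independent of each other and of the values. Then $X=\sum_i\min(v_i,q_i)$ satisfies $\Var X+2\rmax(p-\E X)_+\ge\tau(p)^2$.
\end{enumerate}
\end{lemma}

\paragraph{Relative Influence.} The second says that, given that the bundle goes unsold, one seller is rarely pivotal. The only exception is when the bundle almost always sells.

\begin{lemma}\label{lem:pivot}
Let $\eta\in(0,1/2]$ and $z\ge1$. Let $X$ be a sum of independent $[0,1]$-valued random variables with $\Var X+2(p-\E X)_+\ge(15z/\eta)^2$. Then
\[
\Prob[X\le p]\le e^{-z^2}\qquad\text{or}\qquad\Prob[X\le p-1]\ge(1-\eta)\,\Prob[X\le p].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Rescale so that $\rmax=1$, which gives $\tau(p)\ge30$. Fix an equilibrium.

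We first show that no seller $i$ uses a price $q>r_i$. Such a price has $R_i(q)<R_i^*$, so by \eqref{eq:bundle} it is a best response only if $\Prob[X_i\le p-r_i]=0$. In that case $\sum_ja_j\ge p-1$, where $a_j\le r_j$ is the minimum of the support of $F_j$. The sum $V(\vec a)$ is constant, so Lemma~\ref{lem:variance}(b) gives $\tau(p)^2\le2$, a contradiction.

Let $\beta=\Prob[\sum_jW_j\le p]$ be the probability that the bundle is not sold, and suppose that $\beta>e^{-z^2}$. Fix a seller $i$. Lemma~\ref{lem:variance}(b), with the price of item $i$ set to $0$, shows that $X_i$ satisfies the hypothesis of Lemma~\ref{lem:pivot}. Since $\Prob[X_i\le p]\ge\beta$, the second alternative of that lemma holds. So every price $q$ used by seller $i$ satisfies
\[
R_i(q)\,\Prob[X_i\le p]\ \ge\ u_i(q)\ \ge\ u_i(r_i)\ \ge\ R_i^*\,\Prob[X_i\le p-1]\ \ge\ (1-\eta)R_i^*\,\Prob[X_i\le p].
\]
Hence $q\ge\ell_i(\eta)$. This holds for all sellers, so $\beta\le\Prob[V(\vec\ell(\eta))\le p]$, which proves the first claim.

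For the second claim, $V(\vec\ell(\eta))$ has mean $\mu_\eta$ and variance at most $\sigma^2$, and $z\le\tau(p)/30\le\sigma/30$. Bernstein's inequality gives
\[
\Prob\big[V(\vec\ell(\eta))\le\mu_\eta-2z\sigma\big]\le\exp\Big(-\frac{4z^2\sigma^2}{2\sigma^2+4z\sigma/3}\Big)\le e^{-z^2}.\qedhere
\]
\end{proof}

\section{The Variance Condition is Tight for All Menus}\label{sec:threshold}

Theorem~\ref{thm:main} needs a standard deviation of order $\rmax/\eta$. Could a more elaborate menu manage with less? In general it cannot.

Fix an integer $H\ge3$, and let $0<\delta\le1/(2H)$. Take $m$ i.i.d.\ values on $\{1,\dots,H\}$ with
\[
\Prob[v\ge k]=1/k\quad(1\le k<H),\qquad\Prob[v=H]=(1+\delta)/H .
\]
The unique Myerson price is $H$, with revenue $1+\delta$, while price $1$ has revenue $1$. So $\mulo=\mu\ge m\ln H$. Each value $k<H$ has probability at least $1/(2H^2)$.

\begin{theorem}\label{thm:threshold}
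In this market:
\begin{enumerate}
\item[(a)] Every menu earns at most $(2+12H^4\delta\sqrt m)\,m$ in every equilibrium. For fixed $H$ and $\delta\sqrt m\to0$, this is at most $(2/\ln H+o(1))\mu$.
\item[(b)] For fixed $H$ and $\delta\sqrt m\to\infty$, the grand bundle can be priced to earn $(1-o(1))\mu$ in every equilibrium.
\end{enumerate}
\end{theorem}

The distribution is $(\delta/H,C)$-price sensitive for every $C$. With $\lambda=\delta/H$ and the $C$ of Corollary~\ref{cor:sharp}, we have $\lambda(1-C)\sigma/\rmax=\Theta_H(\delta\sqrt m)$. Since $H$ is arbitrary, no constant fraction of $\mu$ can be guaranteed if the exponent of $\eta$ in Corollary~\ref{cor:sharp}(a) is taken below $1$.

Part (a) rests on a vertex-isoperimetric inequality. Inequalities of this type for product spaces are known \cite{BG99,HT04}. Appendix~\ref{app:iso} proves the version we need by Bobkov's induction \cite{Bob97}.

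\begin{lemma}\label{lem:iso}
Let $W_1,\dots,W_n$ be independent and finitely supported in $[0,H]$. Suppose that $\Prob[W_j>k]\le2H^2\,\Prob[W_j=k]$ for all $j$ and all integers $1\le k<H$. Let $\theta=\theta(\vec W)$, where $\theta(\cdot)$ is $1$-Lipschitz in each coordinate, and let $g=\Prob[\theta>2]$. Then
\[
g(1-g)\le6H^3\sqrt n\;\Prob[1<\theta\le2].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
(a) Put $\xi=6H^3\delta\sqrt m\ge\delta$. The revenue is at most $Hm$, so we may assume $\xi<1/2$. Fix a menu and an equilibrium, and let $T$ be the set bought from the principal. Call item $i$ \emph{rare} if $\Prob[i\in T]\le2\xi$. Call it \emph{cheap} if $W_i\le2$ almost surely, or if $\theta_i\le1$ almost surely. We claim that every item is rare or cheap.

An item that lies in no set of finite price is rare. For any other item, $\theta_i$ is a difference of two functions that are nondecreasing and $1$-Lipschitz in each coordinate. So $\theta_i$ is $1$-Lipschitz in each coordinate. Lemma~\ref{lem:iso} applies, because
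\[
\Prob[W_j=k]\ge\Prob[v_j=k]\,\Prob[q_j>k]\ge\Prob[W_j>k]/(2H^2).
\]

Suppose that $i$ is not cheap, and let $g=\Prob[\theta_i>2]$. Seller $i$ uses some price $q>2$, so \eqref{eq:payoff} gives
\[
0<\Prob[\theta_i>1]\le u_i(1)\le u_i(q)\le(1+\delta)g .
\]
Thus $g>0$ and $\Prob[1<\theta_i\le2]\le\delta g$. Lemma~\ref{lem:iso} now yields $g\ge1-\xi$. Every price $q'$ that seller $i$ uses therefore earns at least $u_i(1)\ge1-\xi$. As $R_i(q')\le1+\delta$, both
\[
\Prob[i\notin T\mid q_i=q',\,v_i\ge q']\qquad\text{and}\qquad\Prob[\theta_i\ge q']
\]
are at least $(1-\xi)/(1+\delta)\ge1-2\xi$. The second bound covers the buyers with $v_i<q'$, for whom $\theta_i\ge q'$ implies $i\notin T$. So $i$ is rare, as claimed.

Now take any $\vec w$ in the finite product support of $\vec W$, and let $T$ be the chosen set. One at a time, lower to $2$ each coordinate $w_i>2$ that belongs to a cheap item. We stay in the product support, since $\Prob[W_i>2]>0$ implies $\Prob[W_i=2]>0$. Hence $\theta_i\le1$ at each step, so $T$ contains $i$ and remains optimal. At the end $T$ is still at least as good as the empty set, which gives
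\[
p(T)\le2m+H\cdot|\{i\in T:i\text{ is rare}\}|.
\]
The expected revenue is therefore at most $2m+2H\xi m$.

(b) Let $\eta=\min(\delta/2,m^{-1/4})$. Then $\ell_i(\eta)=(1-\eta)H$, so $\mu_\eta\ge(1-\eta)\mu$. Set $p=(1-\eta)\mu-m^{2/3}$. Since $\sigma^2\ge m/4$ and $\mu-p=o(m)$, Lemma~\ref{lem:variance}(a) gives $\tau(p)=\Omega(\sqrt m)$. Hence $z=\eta\tau(p)/(15H)\to\infty$. By Hoeffding's inequality, $\Prob[V(\vec\ell(\eta))\le p]\to0$. Theorem~\ref{thm:main} completes the proof.
\end{proof}

\section{Partition Menus are Not Approximately Optimal}\label{sec:partition}

In \cite[Section 5]{BCL24}, pairs of rarely valued items at different scales show that partition menus can beat the grand bundle. We also use rarely valued items at many scales. The new point is that one small item can protect bundles at all of these scales from undercutting. A partition menu can use that item only once.

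\begin{theorem}\label{thm:partition}
For every $m\ge2$ there are an $m$-item market and a number $c>0$ such that, on every grid with $\eps\le c/m$:
\begin{enumerate}
\item[(a)] a menu of $m-1$ pairs earns at least $\frac{15}{16}(m-1)c$ in every equilibrium;
\item[(b)] every partition menu earns at most $5c$ in every equilibrium.
\end{enumerate}
\end{theorem}

Let $n=m-1$, $a=2^{-n-2}$, $b=4^{-n-1}$ and $c=ab$. The items are $0,1,\dots,n$. Item $i$ has value $2^i$ if it is \emph{active}, and value $0$ otherwise. Item $0$ is active with probability $a$, and item $i\ge1$ with probability $b2^{-i}$. The latter probabilities sum to less than $b$.

\subsection{Revenue from Overlapping Pairs}

\begin{proof}[Proof of Theorem~\ref{thm:partition}(a)]
Offer each pair $\{0,i\}$ at price $2^i$, for $1\le i\le n$. Any seller $j$ who charges $2^j$ sells whenever $j$ is the only active item. A price $q$ earns at most $q\,\Prob[j\text{ is active}]$. So all prices used in equilibrium satisfy
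\[
q_0\ge1-b,\qquad q_i\ge(1-a-b)2^i\ge2^i-\tfrac12\quad(i\ge1).
\]
When exactly $0$ and $i$ are active, $w_0+w_i>2^i$, and the buyer pays the principal $2^i$. This event has probability at least $ab2^{-i}(1-b)$. Summing over $i$ gives revenue at least $n(1-b)c\ge\frac{15}{16}nc$.
\end{proof}

\subsection{Revenue from Partition Menus}

\begin{proof}[Proof of Theorem~\ref{thm:partition}(b)]
The parts priced below $\eps$ contribute at most $m\eps\le c$ in total. Consider a part $B$ with $p_B\ge\eps$, and a seller $j\in B$. Price $\eps$ earns this seller a positive amount, since it sells when $j$ is the only active item. Any price above $p_B$ earns nothing. So $q_j\le p_B$ in equilibrium, and $B$ sells only if at least two of its items are active.

Two or more of the items $1,\dots,n$ are active with probability at most $b^2/2$. The payment is always below $2^{n+1}$, so this event contributes at most $2^nb^2=c$.

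Outside this event, the only such part that can sell is the part $B$ containing item $0$. A sale requires that item $0$ and some item $i\ge1$ with $2^i+1>p_B$ are both active. If $k$ is the least such index, the contribution is at most $(2^k+1)\cdot a\cdot2b2^{-k}\le3c$. The total is at most $5c$.
\end{proof}

\section{Conclusion and Future Work}

When the buyer's total value stays uncertain at the scale $\rmax/\eta$, the grand bundle forces the item sellers either to price almost as monopolists or to give up nearly all of their sales. This gives the optimal constant under the hypotheses of \cite{BCL24}, and asymptotically optimal revenue for every fixed i.i.d.\ distribution.

We do not obtain a constant approximation in all markets. By Theorem~\ref{thm:partition}, any such result must go beyond partition menus, and it is open whether menus with polynomially many entries suffice. It would also be interesting to know whether the grand bundle is a constant approximation for i.i.d.\ items of high total variance when the distribution may depend on $m$.

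\appendix

\section{Proofs Deferred from Section~\ref{sec:main}}

\subsection{Proofs for Section~\ref{sec:proof}}\label{app:lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:variance}]
We have $\mu_i(q)=\int_0^q(1-F_i(x))\,dx$ and $\E[\min(v_i,q)^2]=\int_0^q2x(1-F_i(x))\,dx$. As noted in \cite{BCL24}, it follows that
\begin{equation}\label{eq:derivative}
\sigma_i^2(q')-\sigma_i^2(q)=2\int_q^{q'}(x-\mu_i(x))\,d\mu_i(x).
\end{equation}
The integrand is nonnegative and nondecreasing, and is at most $\rho$ on $[0,r_i]$. So $\sigma_i^2$ is nondecreasing, and
\begin{equation}\label{eq:lipschitz}
\sigma(\vec q\,')^2-\sigma(\vec q)^2\le2\rho\,\big(\mu(\vec q\,')-\mu(\vec q)\big)\qquad\text{for }\vec q\le\vec q\,'\le\vec r .
\end{equation}
Taking $\vec q\,'=\vec r$ proves (a).

For (b), let $W_i=\min(v_i,q_i)$. Choose $b_i\in[0,r_i]$ with $\mu_i(b_i)=\E W_i$, and put $Y_i=\min(v_i,b_i)$. If $Y_i<b_i$ then $Y_i=v_i\ge W_i$, so $(Y_i-b_i)(W_i-Y_i)\ge0$ always. Therefore
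\[
W_i^2\ge Y_i^2+2Y_i(W_i-Y_i)\ge Y_i^2+2b_i(W_i-Y_i).
\]
Taking expectations gives $\Var W_i\ge\sigma_i^2(b_i)$. So $\Var X\ge\sigma(\vec b)^2$ and $\E X=\mu(\vec b)$. If $\mu(\vec b)\ge p$, we are done by the definition of $\tau$. Otherwise, raise $\vec b$ towards $\vec r$ until the mean equals $p$, and apply \eqref{eq:lipschitz}.
\end{proof}

The Berry--Esseen theorem, with the constant of \cite{Tyu09}, says the following. If $X=\sum_jY_j$ has independent summands and standard deviation $s>0$, its distribution function differs from that of the normal with the same mean and variance by at most $0.5606\,s^{-3}\sum_j\E|Y_j-\E Y_j|^3$. For $[0,1]$-valued summands this error is at most $0.6/s$. The normal density is at most $0.4/s$, so
\begin{equation}\label{eq:window}
\Prob[p-1<X\le p]\le1.6/s .
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:pivot}]
Put $\tau=15z/\eta\ge30$. The second alternative is equivalent to $\Prob[p-1<X\le p]\le\eta\,\Prob[X\le p]$.

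\emph{Case 1: $\Var X\le\tau^2/2$.} Then $p-\E X\ge\tau^2/4$, so $p-1-\E X\ge\tau^2/5$. Chebyshev's inequality gives $\Prob[X>p-1]\le12.5/\tau^2\le\eta$. The second alternative holds.

\emph{Case 2: $\Var X>\tau^2/2$ and $\E X\le p$.} The standard deviation $s$ is at least $10/\eta\ge20$. So $\Prob[X\le p]\ge1/2-0.6/s\ge0.47$, while \eqref{eq:window} gives $\Prob[p-1<X\le p]\le0.16\eta$. The second alternative holds again.

\emph{Case 3: $\E X>p$.} Here $\Var X\ge\tau^2$. For $0\le t\le t_0=\eta/10$, let $\psi(t)=\ln\E e^{-tX}$, and let $\Prob_t$ have density $e^{-tX-\psi(t)}$ with respect to $\Prob$. Then $\psi'(t)=-\E_tX$ and $\psi''(t)=\Var_tX$. Under $\Prob_t$ the summands remain independent, and the law of each has density at least $e^{-t}$ with respect to its original law. Since $\Var Y=\min_c\E(Y-c)^2$, we get
\[
\Var_tX\ge e^{-t}\Var X\ge0.95\,\tau^2 .
\]

If $\E_{t_0}X\ge p$, Markov's inequality gives the first alternative:
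\[
\ln\Prob[X\le p]\le\psi(t_0)+t_0p\le\psi(t_0)-t_0\psi'(t_0)=-\int_0^{t_0}t\,\psi''(t)\,dt\le-\frac{0.95\,\eta^2\tau^2}{200}\le-z^2 .
\]

Otherwise $\E_tX=p$ for some $t\in(0,t_0)$. Let $s=\sqrt{\Var_tX}\ge14/\eta$, so that $t+1/s\le0.172\,\eta$. Put $h(x)=e^{t(x-p)}\ind[x\le p]$. This function takes values in $[0,1]$, and its superlevel sets are intervals. By Berry--Esseen under $\Prob_t$, the expectation $\E_th(X)$ is within $1.2/s$ of
\[
\E\,h(p+sZ)=e^{(ts)^2/2}\,\Phi(-ts)\ge\frac1{\sqrt{2\pi}\,(1+ts)} .
\]
Here $Z$ is standard normal with distribution function $\Phi$, and the inequality is the standard lower bound on Mills' ratio. Using $\eta\le1/2$, we obtain
\[
s\,\E_th(X)\ge\frac1{\sqrt{2\pi}\,(t+1/s)}-1.2\ge\frac{2.3}\eta-1.2\ge\frac{1.7}\eta .
\]
Finally, undo the change of measure and apply \eqref{eq:window} under $\Prob_t$:
\[
\frac{\Prob[p-1<X\le p]}{\Prob[X\le p]}=\frac{\E_t\big[h(X)\ind[X>p-1]\big]}{\E_th(X)}\le\frac{1.6}{s\,\E_th(X)}\le\eta .\qedhere
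\]
\end{proof}

\subsection{Proofs for Section~\ref{sec:implications}}\label{app:implications}

\begin{proof}[Proof of Corollary~\ref{cor:sharp}]
Write $f_i=F_i(r_i)$, so that $R_i^*=(1-f_i)r_i$. Price sensitivity at $\alpha=0$ gives $\lambda\le1-f$. Hence $\eta\le(1-f)f^4/9<1/100$, and
\begin{equation}\label{eq:f}
1-f^4\ge4(1-f)f^4\ge36\eta .
\end{equation}

\emph{The mean.} For $q<Cr_i$, price sensitivity gives $R_i^*-R_i(q)>\eta r_i\ge\eta R_i^*$. So $\ell_i=\ell_i(\eta)\ge Cr_i$. Since $1-F_i(x)\le R_i^*/x$,
\begin{equation}\label{eq:gap}
\mu_i(r_i)-\mu_i(\ell_i)\le R_i^*\ln(1/C).
\end{equation}
Also $\mu_i(\ell_i)\ge R_i(\ell_i)\ge(1-\eta)R_i^*$. Let $L=\ln(9/8)$. By convexity and \eqref{eq:f},
\[
\ln(1/C)\le-\ln(1-f^4/9)\le f^4L\le(1-36\eta)L .
\]
Together these give
\[
\frac\mu{\mu_\eta}\le1+\frac{\ln(1/C)}{1-\eta}\le1+(1-35\eta)L\le(1+L)(1-3\eta),
\]
so $\mu_\eta\ge(1+3\eta)\gamma\mu$. As $\sigma^2\le\rmax\mu$, we have $2z\sigma\le\eta\mu/11$. Therefore $p\ge(1+2\eta)\gamma\mu$.

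\emph{The variance.} For $x\in[R_i^*,r_i]$ we have $F_i(x)\ge1-R_i^*/x\ge(x-R_i^*)/r_i$. Thus $\rho_i=\int_0^{r_i}F_i(x)\,dx\ge r_if_i^2/2$. The variable $(r_i-v_i)_+$ has mean $\rho_i$ and is nonzero with probability $f_i$. By Cauchy--Schwarz,
\[
\sigma_i^2(r_i)\ge\rho_i^2\,\frac{1-f_i}{f_i}\ge\frac{f_i\rho_iR_i^*}2 .
\]
Now use \eqref{eq:gap}, together with $\ln(1/C)\le(1-C)/C\le f^4/(8K)$ and $\rho\le K\rho_i$:
\[
2\rho(\mu-\mu_\eta)\le\frac{f^4}4\sum_i\rho_iR_i^*\le\frac{\sigma^2}2 .
\]
Also $2\rho\cdot2z\sigma\le4\eta\sigma^2/22\le0.01\sigma^2$. Lemma~\ref{lem:variance}(a) gives $\tau(p)\ge0.7\sigma\ge15z\,\rmax/\eta$.

\emph{The revenue.} If $z\ge1$, Theorem~\ref{thm:main} gives revenue at least $(1-e^{-z^2})(1+2\eta)\gamma\mu$. This proves (a). In case (b) we have $z^2\ge0.29/\eta$, so $e^{-z^2}\le2/z^4\le24\eta^2\le\eta$. Since $(1-\eta)(1+2\eta)\ge1$, part (b) follows.

\emph{Optimality of $\gamma$.} Fix $f\in(1/2,1)$, let $C=1-f^4/9$, and pick $c\in(C,1)$. Take i.i.d.\ values in $[0,1]$ with
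\[
\Prob[v\ge x]=\frac{1-f}{\max(x,c)}\qquad(0<x\le1).
\]
The revenue curve on $[0,1]$ is $(1-f)\min(x/c,1)$. So $r_i=1$, $\rlo_i=c$, $F_i(r_i)=f$ and $K=1$. The distribution is $(\lambda,C)$-price sensitive with $\lambda=(1-f)(1-C/c)$, and the hypothesis of (b) holds for large $m$. By Theorem~\ref{thm:intro-ub}, no menu earns more than
\[
\mulo=m(1-f)=\frac{\mu}{1+\ln(1/c)}
\]
in any equilibrium. Let $f\to1$ and $c\to8/9$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iid}]
Part (b) is Proposition~\ref{prop:zero}, and the upper bound in (a) is Theorem~\ref{thm:intro-ub}. For the lower bound, fix $b<\rlo$ with $F(b)>0$, and set $p=m\mu_1(b)$. Then $\sigma_1^2(b)>0$. The integrand in \eqref{eq:derivative} is nondecreasing, so for all $q$,
\[
\sigma_1^2(q)\ge\sigma_1^2(b)+2\big(b-\mu_1(b)\big)\big(\mu_1(q)-\mu_1(b)\big).
\]
Summing over the items gives $\tau(p)^2\ge m\sigma_1^2(b)$. Fix $\eta\le1/2$ with $\ell_1(\eta)>b$, so that $\mu_1(\ell_1(\eta))>\mu_1(b)$. Theorem~\ref{thm:main} with $z=\Theta(\sqrt m)$ and Hoeffding's inequality show that the bundle sells with probability $1-e^{-\Omega(m)}$. Since $b$ can be arbitrarily close to $\rlo$, the claim follows.
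\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:smooth}]
All implied constants depend only on $\delta$. Revenue concavity gives $R_i^*-R_i(q)\ge\delta(r_i-q)^2/(2r_i)$ on $[0,r_i]$. Hence
\[
\mu_i(r_i)\ge R_i^*\ge\delta r_i/2\qquad\text{and}\qquad r_i-\ell_i(\eta)\le r_i\sqrt{2\eta/\delta}.
\]
Smoothness gives $\sigma_i^2(r_i)\ge(\delta/r_i)\int_0^{r_i}(x-\mu_i(r_i))^2\,dx\ge\delta r_i^2/12$.

First consider a market of $n$ items with all $r_i\in(a/2,a]$, where $n$ exceeds a large constant. Put
\[
\eta=n^{-2/5},\qquad p=\mu-\big(1+\sqrt{2/\delta}\big)an^{4/5}.
\]
Then $0<p\le\mu_\eta-an^{4/5}$. Lemma~\ref{lem:variance}(a) gives $\tau(p)^2\ge\delta a^2n/48-O(a^2n^{4/5})=\Omega(a^2n)$. By Theorem~\ref{thm:main} with $z=\Theta(n^{1/10})$ and Hoeffding's inequality, the bundle goes unsold with probability $e^{-\Omega(n^{1/5})}$. So the revenue falls short of this market's truncated welfare by $O(an^{4/5})$. For bounded $n$ the same bound holds trivially.

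In general, let $a_k=2^{-k}\rmax$ for $k\ge0$, and form one part from the $n_k$ items with $r_i\in(a_k/2,a_k]$. The game splits over the parts. By H\"older's inequality, the total shortfall is at most a constant times
\[
\sum_ka_kn_k^{4/5}\le\Big(\sum_ka_kn_k\Big)^{4/5}\Big(\sum_ka_k\Big)^{1/5}\le(4\mu/\delta)^{4/5}(2\rmax)^{1/5}.\qedhere
\]
\end{proof}

\section{Proof Deferred from Section~\ref{sec:threshold}}\label{app:iso}

\begin{proof}[Proof of Lemma~\ref{lem:iso}]
Let $\Omega_j$ be the support of $W_j$. For $h:\prod_j\Omega_j\to[0,1]$, define
\[
\nabla_jh(\vec w)=\max\{h(y,w_{-j})-h(\vec w):\ y\in\Omega_j,\ |y-w_j|\le1\}\in[0,1].
\]
Put $I(x)=x(1-x)$ and $D=6H^3$. We prove by induction on $n$ that
\begin{equation}\label{eq:bobkov}
I(\E h)\le\E\sqrt{I(h)^2+D^2\textstyle\sum_j(\nabla_jh)^2}.
\end{equation}

Let $n=1$, and let $W,W'$ be independent copies of $W_1$. Every integer strictly between them lies in $\Omega_1$, by hypothesis. Walking from $W$ to $W'$ through these integers gives
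\[
h(W')-h(W)\le\nabla h(W)+\sum_{k\text{ strictly between }W\text{ and }W'}\nabla h(k),
\]
with at most $H$ terms on the right. The integer $k$ appears with probability at most $2\Prob[W>k]\le4H^2\Prob[W=k]$. By Cauchy--Schwarz,
\[
\Var h=\E\big(h(W')-h(W)\big)_+^2\le H(1+4H^2)\,\E(\nabla h)^2\le5H^3\,\E(\nabla h)^2 .
\]
Since $I(h)\le1/4$ and $\nabla h\le1$,
\[
\sqrt{I(h)^2+D^2(\nabla h)^2}-I(h)\ge\frac{D^2(\nabla h)^2}{D+1/2}\ge5H^3(\nabla h)^2 .
\]
Now \eqref{eq:bobkov} follows from the identity $I(\E h)=\E I(h)+\Var h$.

For the inductive step, let $\E_n$ average over the last coordinate, and put $\bar h=\E_nh$. The one-dimensional case gives $I(\bar h)\le\E_n\sqrt{I(h)^2+D^2(\nabla_nh)^2}$. Also $\nabla_j\bar h\le\E_n\nabla_jh$ for $j<n$. Apply the induction hypothesis to $\bar h$ and substitute these bounds. Jensen's inequality for the Euclidean norm moves $\E_n$ outside the square root, which gives \eqref{eq:bobkov}.

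Finally, take $h=\ind[\theta>2]$, so that $I(h)=0$. By the Lipschitz property, $\nabla_jh$ vanishes unless $1<\theta\le2$. So \eqref{eq:bobkov} gives $g(1-g)\le D\sqrt n\,\Prob[1<\theta\le2]$.
\end{proof}

\end{document}
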